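\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim*}{Statement}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathscr{Q}_{\Phi}}
\newcommand{\z}{\bar z}
\newcommand{\D}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\s}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Poles of Bryant's Quartic Form and the Classification of Branched Willmore Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
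\maketitle

\begin{abstract}
We give a short proof, without computer algebra, of the Michelat--Rivi\`ere
classification of variational branched Willmore spheres in $S^3$ and $S^4$. We
show that the quartic form of a variational Willmore surface in $S^n$ is
holomorphic as soon as it is meromorphic. For $n\leq5$ this needs no assumption
on the residues, and for $n\geq6$ it needs only their bound on the second
residue. We also show that the general form of their main theorem, in which the
surface need not be variational, is false: there is a branched Willmore sphere
in $S^3$ which satisfies its hypotheses and whose quartic form has eight poles.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Branched Willmore surfaces and their residues}

The subject of this article is the extension of Bryant's classification to
branched Willmore spheres, obtained by Michelat and Rivi\`ere \cite{MR1} with
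the help of a long computer calculation \cite{MR2}. Their main theorem cannot be
proved in its stated generality, because it has a counterexample. We construct
one, and we give a short proof of a corrected statement which contains the
classification of variational spheres.

Let $\Sigma$ be a closed Riemann surface and $n\geq3$. As in \cite{MR1}, a
\emph{branched Willmore surface} is a continuous map $\Phi:\Sigma\to S^n$ of
finite area and finite total curvature which is a smooth conformal Willmore
immersion outside finitely many \emph{branch points}. No equation is imposed at
these points.

Project stereographically to $\R^n$. At a branch point $z=0$ we have
$|d\Phi|\simeq|z|^{\theta-1}$ for an integer $\theta\geq1$, the \emph{order}. The
\emph{first residue} $\gamma_0\in\R^n$ is the period \eqref{res} of the
conservation law associated with translations. The \emph{second residue}
$r\in\{0,\dots,\theta-1\}$ is the order of the pole of the mean curvature vector
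$H$ \cite{BR1}. Thus, for $\theta\geq2$, the inequality $r\leq\theta-2$ means
that $|H|\leq C_\e|z|^{2-\theta-\e}$ for all $\e>0$.

\begin{definition}
A point $p\in\Sigma$ is \emph{approximable} if, on a closed conformal disc
centred at $p$, there are smooth conformal Willmore immersions $\Phi_k$ into
$S^n$, with trace-free second fundamental forms bounded in $L^2$, which converge
smoothly to $\Phi$ on compact sets not containing $p$. The surface is
\emph{variational} if every point is approximable, one exception being allowed
when $\Sigma=S^2$.
\end{definition}

This includes the weak limits and the bubbles in the quantization theorem of
Bernard and Rivi\`ere \cite{BR2}, where the energy is bounded and the conformal
classes stay in a compact set. That theorem is the setting of the variational
surfaces of \cite{MR1}. The exceptional point is the point at infinity of a
bubble.

\subsection{Bryant's quartic form}

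Bryant \cite{Bry} attached a holomorphic quartic form $\Q$ to each Willmore
immersion into $S^3$. He showed that it vanishes exactly when the surface is
minimal in $\R^3$ after a stereographic projection. Lamm and Nguyen \cite{LN}
proved that its poles at branch points have order at most two. The form is
defined in every dimension, see \eqref{defq}, but for $n\geq4$ it need not be
meromorphic. The main theorem of \cite{MR1} makes the following assertions.

\begin{claim*}[{\cite[Theorem 4.11]{MR1}}]
Suppose that $\gamma_0=0$ at the branch points with $\theta\leq3$, and that
$r\leq\theta-2$ at those with $\theta\geq2$. Then:
\begin{enumerate}
\item[(a)] $\Q=O(|z|^{-1})$ at each branch point, and $\Q$ is bounded there if
$\theta\leq3$;
\item[(b)] if $\Q$ is meromorphic, it is holomorphic. In particular a sphere in
$S^3$ satisfying these hypotheses is conformally minimal in $\R^3$.
\end{enumerate}
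\end{claim*}

Theorem G of \cite{MR1} is assertion (b) for variational surfaces. It is deduced
there from the statement above and from the bound $r\leq\theta-2$ announced for
such surfaces in \cite{MR3}. We prove the following.

\begin{main}\label{A}
Let $\Phi:\Sigma\to S^n$ be a branched Willmore surface.
\begin{enumerate}
\item[(1)] Assertion (a) holds.
\item[(2)] Let $\Phi$ be variational and $\Q$ meromorphic. Suppose that
$n\leq5$, or that $r\leq\theta-2$ at every branch point with $\theta\geq2$. Then
$\Q$ is holomorphic.
\end{enumerate}
\end{main}

\begin{main}\label{B}
Assertion (b) is false. There is a branched Willmore sphere $\Phi:S^2\to S^3$
with exactly eight branch points, all with $\theta=5$ and $r\leq3$, such that
$\Q$ has a simple pole at each of them. It is not conformally minimal in $\R^3$.
\end{main}

In particular the identity drawn from \cite{MR2} in Step 6 of the proof of
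\cite[Theorem 4.11]{MR1} does not hold in general.

\begin{rem}\label{gap}
With the input from \cite{MR3} that is used in \cite{MR1}, Theorem \ref{A} gives
Theorem G of \cite{MR1} for every $n$. We do not use that input, because it fails
in codimension two. The curves $(1,z)/(z^2-\delta^2)\subset\C^2$ compactify to
smooth Willmore spheres of energy $8\pi$ in $S^4$. As $\delta\to0$ they converge
away from $z=0$, and the inversion of the limit is $(\z^2,z\z^2)/(1+|z|^2)$.
There $\theta=2$ and $H=(0,1/z)+O(1)$, so $r=\theta-1$.

One case of Theorem G is therefore \emph{not} proved here: $n\geq6$, with a
branch point where $r=\theta-1$ and the second alternative of Lemma \ref{nil}
occurs. We also do not treat degenerating conformal classes or the min-max
applications of \cite{MR1}.
\end{rem}

\subsection{Willmore spheres in $S^3$ and $S^4$}

The classification announced in the title of \cite{MR1} is not affected. It
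extends the theorems of Bryant and of Montiel \cite{Mon}.

\begin{main}\label{C}
Let $n\in\{3,4\}$ and let $\Phi:S^2\to S^n$ be a variational branched Willmore
sphere. Then $\Q=0$, and at least one of the following holds.
\begin{enumerate}
\item[(1)] A stereographic projection of $\Phi$ is a complete branched minimal
surface in $\R^n$ with finite total curvature and zero flux at every end.
\item[(2)] $n=4$, and $\Phi$ or its mirror image is the twistor projection of a
rational curve in $\C\mathbb P^3$.
\end{enumerate}
\end{main}

The closest earlier work is that of Bernard, Laurain and Marque
\cite[Lemma 3.1]{BLM}, who gave another proof of the variational case in $S^3$.
In that dimension the quartic forms of the approximating surfaces are
holomorphic and one can pass to the limit, see also \cite[\S II.1.2]{LMR}. Our
argument reduces to this when $n=3$, and we claim nothing new there. For
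$n\geq4$ those forms are not holomorphic, and our contribution is a correction
term which makes them so. Martino \cite{Mar} considers surfaces in $\R^3$ which
satisfy the weak Willmore equation across their branch points. We do not claim
this stronger property for the example of Theorem \ref{B}.

\section{Outline of the proofs of the main results}

\textbf{\ref{A}.} The normal bundle carries a holomorphic endomorphism $\tau$.
In a holomorphic frame with connection matrix $\Gamma$, the coefficient $q$ of
$\Q$ differs from $\frac32\tr(\Gamma\tau)$ by a holomorphic function (Lemma
\ref{alg}). This identity passes to the limit, and shows that $q$ is bounded
whenever $\tau$ is bounded and $\tau(0)$ is nilpotent (Proposition \ref{remove}).
A first-order expansion shows that meromorphy forces this nilpotency (Lemma
\ref{nil}). The same expansion gives part (1).

\textbf{\ref{B}.} We take a symmetric branched cover of the equator of $S^3$ and
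move its branch points alternately up and down. The implicit function theorem
gives a Willmore graph, and the symmetry prevents it from being conformally
minimal. This is Section \ref{sec:ex}.

\textbf{\ref{C}.} Here $\tau=0$, and the classical local theory applies. This is
Section \ref{sec:sph}.

\section{Algebraic structure of the quartic form}

The product $\s{\cdot}{\cdot}$ is complex bilinear, $|v|^2=\s{v}{\bar v}$, and
$v\wedge w$ is the skew endomorphism $x\mapsto\s xv w-\s xw v$. Let $\Phi$ be a
conformal immersion into $\R^n$, with metric $e^{2\lambda}|dz|^2$, complexified
normal bundle $N$ and normal connection $\D$. A prime denotes $\D_{\z}$, which
defines the holomorphic structure of $N$. Put
\[
h=\Phi_{zz}-2\lambda_z\Phi_z,\qquad H=2e^{-2\lambda}\Phi_{z\z},\qquad
m=\tfrac12\D_zH,\qquad \kappa=e^{-\lambda}h .
\]
The equations of Gauss, Codazzi and Ricci, and the Willmore equation, read
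\begin{equation}\label{struct}
\lambda_{z\z}=|\kappa|^2-\tfrac14e^{2\lambda}|H|^2,\qquad h'=e^{2\lambda}m,\qquad
R:=[\D_{\z},\D_z]=2\kappa\wedge\bar\kappa,\qquad
m'=-e^{-2\lambda}\s{H}{\bar h}h .
\end{equation}
With $\sigma=\lambda_{\z\z}-\lambda_{\z}^2+\s H{\bar h}$, they give
\begin{equation}\label{hill}
\kappa''=-\sigma\kappa,\qquad
\sigma_z=2\s{\kappa'}{\bar\kappa}+(|\kappa|^2)_{\z}.
\end{equation}
This is the formalism of \cite{BPP}. The triple $(N,\D,\kappa)$ is M\"obius
invariant, so it is also defined for immersions into $S^n$. The quartic form is
$\Q=4q\,dz^4$, where
\begin{equation}\label{defq}
\begin{aligned}
q&=\s{\D_z\kappa'}{\kappa}-\s{\D_z\kappa}{\kappa'}+|\kappa|^2\s\kappa\kappa\\
&=e^{-2\lambda}\big(\s{\D_zh'}{h}-\s{\D_zh}{h'}\big)+\tfrac14|H|^2\s hh .
\end{aligned}
\end{equation}
The two lines agree by the Gauss equation, and the second is the expression used
in \cite{MR1}. We also set
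\[
\tau=\kappa\wedge\kappa'=h\wedge m ,
\]
which transforms as a cubic differential. Finally, the Willmore equation says
that the form $\Im(\omega\,dz)$ below is closed \cite{Riv}, and the first residue
is its period:
\begin{equation}\label{res}
\omega=\D_zH+2e^{-2\lambda}\s Hh\Phi_{\z},\qquad
\gamma_0=\frac1{4\pi}\Im\oint\omega\,dz .
\end{equation}

\begin{lemma}\label{alg}
On a Willmore immersion, $\tau$ is holomorphic and
\begin{equation}\label{dbarq}
q_{\z}=-6\s{\tau\kappa}{\bar\kappa}=\tfrac32\tr(R\tau).
\end{equation}
If $\D_z=\partial_z+\Gamma$ in a holomorphic frame of $N$, then
$q-\frac32\tr(\Gamma\tau)$ is a holomorphic function.
\end{lemma}

\begin{proof}
By \eqref{hill}, $\tau'=\kappa\wedge\kappa''=0$. Differentiate the first line of
\eqref{defq} and commute derivatives. Since $R$ is skew, \eqref{hill} gives
\begin{align*}
q_{\z}&=\s{R\kappa'}{\kappa}-\s{R\kappa}{\kappa'}
+\big((|\kappa|^2)_{\z}-\sigma_z\big)\s\kappa\kappa+2|\kappa|^2\s\kappa{\kappa'}\\
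&=-2\s{R\kappa}{\kappa'}-2\s{\tau\kappa}{\bar\kappa}.
\end{align*}
The Ricci equation gives $\s{R\kappa}{\kappa'}=2\s{\tau\kappa}{\bar\kappa}$, and
$\tr(R\tau)=-2\s{R\kappa}{\kappa'}$. This proves \eqref{dbarq}. In a holomorphic
frame, $R=\Gamma_{\z}$ and $\tau_{\z}=0$.
\end{proof}

The holomorphy of $\tau$ and of the sextic form $\tr\tau^2$ is known, see
\cite{Ej,MWW}. For $n=4$, formula \eqref{dbarq} is in \cite{Mon}.

\section{Meromorphic quartic form and branch points}

\subsection{First-order expansion}

We use the following facts about isolated singularities.

\begin{theorem*}[\cite{MS,KL,BR1}]
Let $\Phi$ be a continuous map of the disc into $\R^n$, with finite area and
finite total curvature, which is a conformal Willmore immersion away from $0$.
Near $0$ we have $\Phi\in W^{2,2}\cap W^{1,\infty}$,
$|\Phi-\Phi(0)|\simeq|z|^\theta$ and $\lambda=(\theta-1)\log|z|+u$, where $u$ is
bounded and $\theta$ is the density. If $\theta=1$ and $\gamma_0=0$, then $\Phi$
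is a smooth immersion at $0$. If $\theta\geq2$, the Gauss map is Lipschitz.
\end{theorem*}

Assume from now on that $\theta\geq2$. We write $f=O(|z|^a)$ if the derivatives
of $f$ of every order $j\geq0$ are bounded by $C_j|z|^{a-j}$, and $\e>0$ is
arbitrarily small. By the theorem and the $\e$-regularity of \cite{KS,Riv},
applied on annuli,
\begin{equation}\label{crude}
\kappa=O(1),\qquad H=O(|z|^{1-\theta}),\qquad\text{hence}\qquad
\tau=O(|z|^{-1}),\qquad q=O(|z|^{-2}).
\end{equation}
Cauchy's formula and interior estimates on annuli give the elementary rule
\begin{equation}\label{cauchy}
f\text{ bounded},\quad f_{\z}=O(|z|^{1-\e})\quad\Longrightarrow\quad
f=f_0+f_1z+O(|z|^{2-\e}).
\end{equation}

We first normalise the coordinate and the frame. By the Gauss equation $\Delta u$
is bounded, so $u\in C^{1,1-\e}$. After a change of coordinate
$z\mapsto c_1z+c_2z^2$, we have $u=O(|z|^{2-\e})$.

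The bundle $N$ has a Lipschitz orthonormal frame near $0$. Solving the linear
$\bar\partial$-equation on a small disc gives a holomorphic frame $e$ which is in
$W^{1,p}$ for all $p<\infty$, with $e(0)$ real and orthonormal. Its connection
matrix satisfies $\Gamma\in L^p$ and $\Gamma_{\z}=R\in L^\infty$, so it is in
$C^{1-\e}$. Replacing $e$ by $e(I-z\Gamma(0))$, we get $\Gamma=O(|z|^{1-\e})$. The
bilinear and Hermitian Gram matrices of $e$ are then $I+O(|z|^{2-\e})$, and
$e=e(0)+O(|z|)$ in $\C^n$. We express normal vectors in this frame.

\begin{lemma}\label{exp}
Let $\xi=(\z/z)^\theta$. There are $A=A_0+A_1z$ and $B=B_0+B_1z$, with
$A_i,B_i\in\C^{n-2}$, such that
\[
z^{1-\theta}h=A+\xi B+O(|z|^{2-\e}),\qquad z^\theta m=\theta B+O(|z|^{2-\e}),
\qquad z\tau=\theta A\wedge B+O(|z|^{2-\e}).
\]
Moreover $H=-\frac{4\theta}{\theta-1}\Re(B_0z^{1-\theta})+O(|z|^{2-\theta-\e})$.
In particular $r\leq\theta-2$ if and only if $B_0=0$.
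\end{lemma}

\begin{proof}
The functions $\alpha=z^{1-\theta}h$ and $\beta=z^\theta m$ are bounded. By
\eqref{struct},
\begin{equation}\label{sys}
\beta_{\z}=-z^\theta\s H{\bar\kappa}\kappa=O(|z|),\qquad
\alpha_{\z}=\z^{\theta-1}z^{-\theta}e^{2u}\beta .
\end{equation}
Rule \eqref{cauchy} gives the expansion of $\beta$. Then
$(\alpha-\xi B)_{\z}=O(|z|^{1-\e})$, and \eqref{cauchy} gives that of $\alpha$.
Next, $z\tau=\alpha\wedge\beta$. Finally, in $\C^n$ we have
$H_z=2m+O(|H|)=2\theta B_0z^{-\theta}+O(|z|^{1-\theta})$, and we integrate
$dH=2\Re(H_z\,dz)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1)]
If $\theta=1$, then $\Phi$ is smooth. Let $\theta\geq2$, so that $B_0=0$, and put
$a=A_0$, $b=\theta B_1$. Now $(\beta/z)_{\z}=O(|z|^{1-\e})$ by \eqref{sys}, so
\[
h=z^{\theta-1}(a+O(|z|)),\qquad m=z^{1-\theta}(b+O(|z|)).
\]
As $h'=e^{2\lambda}m$, formula \eqref{defq} becomes
\[
q=\s{\D_zm}h-\s{\D_zh}m+2\lambda_z\s mh+\tfrac14|H|^2\s hh
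=(1-\theta)\frac{\s ab}z+O(1).
\]
It remains to show that $\s ab=0$ when $\theta\leq3$ and $\gamma_0=0$.

If $\theta=2$, both $H_z$ and $\omega$ equal $2b/z+O(|z|^{-\e})$. As $dH$ has no
period, $b$ is real. Hence $b=\gamma_0=0$.

If $\theta=3$, we use the tangential part of $\gamma_0$, as in \cite{MR1}. We have
$H=-4\Re(b/z)+O(|z|^{-\e})$. The vector $E=z^{-2}\Phi_z$ satisfies
$E_z=\alpha+2u_zE$ and $E_{\z}=O(|z|)$. Thus $E=E_0+az+O(|z|^{2-\e})$, with
$\s{E_0}{E_0}=0$ and $|E_0|^2=\frac12$. Since $\D_zH$ is orthogonal to $E$ and
$\bar E$, we find, up to errors $O(|z|^{-\e})$,
\[
\s\omega{E_0}=-\frac{2\s ab}{z}+\s Ha=-\frac{4\s ab}z-\frac{2\s a{\bar b}}{\z},
\qquad \s\omega{\bar E_0}=-2\s{\bar a}b\frac{\z}{z^2}.
\]
Integrating over small circles gives $\s{\gamma_0}{E_0}=-\s ab$.
\end{proof}

\subsection{Meromorphy and nilpotency}

The idea of extracting algebraic relations from meromorphy comes from Step 5 of
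the proof in \cite{MR1}. Thanks to \eqref{dbarq}, Lemma \ref{exp} is all that is
needed.

\begin{lemma}\label{nil}
Suppose that $q_{\z}=0$ and that $\tr\tau^2$ is bounded near $0$. Then either
$\tau$ is bounded and $\tau(0)$ is nilpotent, or $A_0$ and $B_0$ span a totally
isotropic plane. In the second case $n\geq6$ and $r=\theta-1$.
\end{lemma}

\begin{proof}
The matrix $\tau$ has at most a simple pole. Put $T=z\tau$ if it has a pole, and
$T=\tau$ otherwise. We may assume that $T_0=T(0)\neq0$. Let $M=M_0+M_1z$ be the
matrix with columns $A$ and $B$, and write
\[
G=M^*TM=G_0+G_1z+G_2\z+O(|z|^2),\qquad G_0=M_0^*T_0M_0,\qquad G_2=M_1^*T_0M_0 .
\]
By \eqref{dbarq}, $\s{T\alpha}{\bar\alpha}=0$. Lemma \ref{exp} turns this into
\[
G^{11}+G^{22}+\xi G^{12}+\bar\xi G^{21}=O(|z|^{2-\e}).
\]
Since $\theta\geq2$, the nine products of $1,z,\z$ with $1,\xi,\bar\xi$ have
distinct angular frequencies. So $G_0$ and $G_2$ are diagonal and trace-free.
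\emph{Each of these two $2\times2$ matrices therefore vanishes if it is singular.}

\textbf{Case 1: $\tau$ is bounded.} Then $A_0\wedge B_0=0$ and
$T_0=\theta(A_0\wedge B_1+A_1\wedge B_0)$. So $M_0$ has rank one, with image
$\C v$, and $T_0=v\wedge w$ with $w$ in the image of $M_1$. Both $G_0$ and $G_2$
are singular, hence zero. Thus $T_0v$ is Hermitian-orthogonal to $v$ and $w$. It
lies in their span, so $T_0v=0$. A trace-free endomorphism whose image lies in
this span and which kills $v$ is nilpotent.

\textbf{Case 2: $\tau$ has a pole.} Then $T_0=\theta A_0\wedge B_0$, and $A_0,B_0$
span a plane $\Pi$ containing the image of $T_0$. As $\tr T_0=\tr T_0^2=0$, the
restriction of $T_0$ to $\Pi$ is nilpotent. So $G_0$ is singular, hence zero.
Thus $T_0\Pi$ is Hermitian-orthogonal to $\Pi$, which gives $T_0\Pi=0$. This says
that $\Pi$ is totally isotropic. It follows that $n-2\geq4$ and $B_0\neq0$.
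\end{proof}

\subsection{Removability of the poles}

\begin{prop}\label{remove}
Suppose that $0$ is approximable, that $\tau$ is bounded near $0$, and that
$\tau(0)$ is nilpotent. Then $q$ is bounded near $0$.
\end{prop}

\begin{proof}
Let $\Phi_k$ be an approximating sequence on the closed unit disc.

\textbf{Step 1. Convergent holomorphic frames.} The bundle $N_k$ is
holomorphically trivial on the disc. Every smooth loop in $GL_{n-2}(\C)$ is the
product of a unitary loop and a loop extending holomorphically and invertibly to
the disc \cite[Theorem 8.1.1]{PS}. So $N_k$ has a holomorphic frame $s_k$ which is
unitary on the boundary circle. As $\det N_k$ is flat, $\log|\det s_k|$ is
harmonic, and hence zero.

Each vector $s$ of the frame satisfies Bochner's inequality
$\Delta\log|s|\geq-C|R_k|\geq-C|\kappa_k|^2$. Green's formula gives
\[
\log|s(z)|\leq C\int\log\frac2{|z-\zeta|}\,|\kappa_k(\zeta)|^2\,|d\zeta|^2 .
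\]
On $|\zeta|<|z|/2$ we use the energy bound. On the rest of the disc, $\kappa_k$
converges uniformly to the bounded function $\kappa$. Thus the right-hand side
has upper limit at most $C(1+\log(1/|z|))$, locally uniformly in $z\neq0$.

By elliptic estimates, a subsequence of $s_k$ converges smoothly on the punctured
disc to a holomorphic frame $s_\infty$ of $N$, with $|\det s_\infty|=1$ and
$|s_\infty|\leq C|z|^{-C}$. So $s_\infty=eg$ near $0$, where the matrix $g$ is
meromorphic at $0$.

\textbf{Step 2. Passage to the limit.} In the frame $s_k$, the matrix $\tau_k$ and
the function $q_k-\frac32\tr(\Gamma_k\tau_k)$ are holomorphic on the whole disc.
They converge on circles, hence on the disc by the maximum principle. Let
$\tilde\tau$ and $\tilde\Gamma$ be the matrices of $\tau$ and of the connection in
the frame $s_\infty$. Then
\begin{equation}\label{lim}
\tilde\tau\quad\text{and}\quad q-\tfrac32\tr(\tilde\Gamma\tilde\tau)\quad
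\text{extend holomorphically to }0 .
\end{equation}

\textbf{Step 3. The residue.} Write $g=g_1z^\Lambda g_2$ in Smith normal form, with
$g_1,g_2$ holomorphic and invertible at $0$ and
$\Lambda=\operatorname{diag}(l_1,\dots,l_{n-2})$ integral. Replace $e$ by $eg_1$
and $s_\infty$ by $s_\infty g_2^{-1}$. This preserves \eqref{lim}, the boundedness
of $\Gamma$ and the hypotheses on $\tau$. Now
\[
\tilde\tau=z^{-\Lambda}\tau z^\Lambda,\qquad
\tilde\Gamma=z^{-\Lambda}\Gamma z^\Lambda+\Lambda/z ,
\]
so that, by \eqref{lim}, the function $q-\frac3{2z}\tr(\Lambda\tau(0))$ is bounded.

As $\tilde\tau$ is holomorphic, $\tau_{ij}(0)=0$ whenever $l_i>l_j$. So $\tau(0)$
is block triangular with respect to the eigenspaces of $\Lambda$. Its diagonal
blocks are nilpotent, hence trace-free. Therefore $\tr(\Lambda\tau(0))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
Project from a point outside the images of $\Phi$ and of the approximating
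sequences at its branch points. Almost every point of $S^n$ will do. The closed
forms \eqref{res} of the smooth discs have no period, so $\gamma_0=0$ at every
approximable point. By Stokes' theorem this also holds at the exceptional point,
if there is one. In particular $\Phi$ is smooth wherever $\theta=1$.

At an approximable point with $\theta\geq2$, the holomorphic functions
$\tr\tau_k^2$ converge on circles, so $\tr\tau^2$ is bounded. Our hypotheses
exclude the second alternative of Lemma \ref{nil}. By Proposition \ref{remove},
$\Q$ is holomorphic at this point.

If there is an exceptional point, then $\Sigma=S^2$, and by \eqref{crude} the form
$\Q$ has at most one pole, of order at most two. As $\deg K_{S^2}^4=-8$, it
vanishes.
\end{proof}

\section{Willmore spheres in $S^3$ and $S^4$}\label{sec:sph}

Suppose that $\tau=0$. Where $\kappa\neq0$, we have $\kappa'=\mu\kappa$ for a
function $\mu$, and
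\begin{equation}\label{dual}
q=(\mu_z+|\kappa|^2)\s\kappa\kappa .
\end{equation}
We recall the local duality theorem of Bryant \cite{Bry} and Ejiri \cite{Ej}. On
this open set the mean curvature spheres have a second envelope, the dual
surface. It is locally constant exactly when $\mu_z+|\kappa|^2=0$. It is constant
equal to $x$ exactly when the stereographic projection of $\Phi$ from $x$ is
minimal.

\begin{proof}[Proof of Theorem \ref{C}]
\textbf{Step 1. Vanishing of the differentials.} As in the last proof, all first
residues vanish and the points of order one are smooth. If $n=3$, then $\tau=0$
trivially. If $n=4$, then $\tau\,dz^3$ is a scalar cubic differential times the
rotation of $N$ by $\pi/2$. By the maximum principle it is holomorphic at
approximable points, and by \eqref{crude} it has at most a simple pole at the
exceptional point. So $\tau=0$ again. Then $\Q$ is meromorphic by \eqref{dbarq}
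and \eqref{crude}. It is holomorphic by Theorem \ref{A}, hence zero.

\textbf{Step 2. The two alternatives.} If $\kappa\equiv0$, then $\Phi$ covers a
round sphere and a stereographic projection is planar. If $\kappa\not\equiv0$ and
$\s\kappa\kappa\equiv0$, then $n=4$. By analyticity $\kappa$ lies in one of the
two isotropic line subbundles of $N$. By \cite{Fr}, this means that the twistor
lift of $\Phi$ or of its mirror image is holomorphic. The lift is continuous at
the branch points because the Gauss map is, and we obtain (2).

Otherwise \eqref{dual} shows that the projection $X$ of $\Phi$ from some point $x$
is minimal on an open set, hence everywhere by analyticity. In this case and in
the planar one, the set $\Phi^{-1}(x)$ is finite and $|X|\simeq|z|^{-\theta}$ near
each of its points. So $X$ is proper and $X_z\,dz$ is meromorphic on $S^2$. Thus
$X$ is complete and has finite total curvature.

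\textbf{Step 3. The flux.} After a generic translation of $X$, the inversion
$\Psi=X/|X|^2$ is a stereographic projection of $\Phi$ with zero first residues.
Let $P$ be the reflection across the hyperplane orthogonal to $X$, let $X^\perp$
be the normal part of $X$, and let $\lambda,h,\D$ refer to $X$. Then $P$
identifies the two normal connections, and
\[
d\Psi=|X|^{-2}P\,dX,\qquad h_\Psi=|X|^{-2}Ph,\qquad H_\Psi=2PX^\perp,\qquad
\D_zX^\perp=-2e^{-2\lambda}\s X{X_{\z}}h .
\]
Hence $\omega_\Psi=4e^{-2\lambda}P\big(\s XhX_{\z}-\s X{X_{\z}}h\big)$. The
bracket is orthogonal to $X$, so $P$ can be dropped. For the real vector field
$Y=2ie^{-2\lambda}(\s X{X_{\z}}X_z-\s X{X_z}X_{\z})$, differentiation gives
$\omega_\Psi=2X_z+2iY_z$. Therefore
\[
\Im(\omega_\Psi\,dz)=2\Im(X_z\,dz)+dY .
\]
This recovers the observation of \cite{MR1} that the flux of $X$ at an end is
proportional to the first residue of $\Psi$. So the flux vanishes.
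\end{proof}

\section{A branched Willmore sphere whose quartic form has poles}\label{sec:ex}

Singular Willmore surfaces with prescribed points were obtained by minimisation by
Chen and Li \cite{CL}, see the discussion in \cite{Mar}. Here we prescribe the
heights of branch points instead. The linear analysis is the usual one on
cylindrical ends \cite{LM}.

\begin{proof}[Proof of Theorem \ref{B}]
\textbf{Step 1. A symmetric branched cover.} Let $T_0$ be the spherical triangle
with angles $\pi/3,\pi/2,\pi/4$, formed by the pairs of sides $(1,2)$, $(2,3)$,
$(1,3)$ respectively. The reflections $\sigma_1,\sigma_2,\sigma_3$ in its sides
generate the symmetry group $\mathcal G$ of the cube.

Take a triangle with angles $\pi/3,\pi/2,3\pi/4$, and remove it from a hemisphere
whose boundary contains the side opposite to $\pi/3$. What remains is a geodesic
triangle $T_1$ with angles $5\pi/3,\pi/2,\pi/4$. The reflections $\hat\sigma_i$ in
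its sides satisfy the Coxeter relations of $\mathcal G$. So
$\sigma_i\mapsto\hat\sigma_i$ defines a homomorphism $\gamma\mapsto\hat\gamma$ from
$\mathcal G$ to $O(3)$.

Replacing $T_1$ by its mirror image if necessary, map $T_0$ conformally onto
$T_1$, respecting the vertices. By Schwarz reflection this map extends to a
rational map $F:S^2\to S^2$ with $F\circ\gamma=\hat\gamma\circ F$. It has local
degree $5$ at the eight vertices of the cube and is unbranched elsewhere. Let
$\Sigma^*$ be the complement of these vertices and $g_0=F^*g_{S^2}$. This metric
has cone angle $10\pi$ at each vertex.

Let $\chi$ be the character of $\mathcal G$ with
$\chi(\sigma_1)=\chi(\sigma_2)=1$ and $\chi(\sigma_3)=-1$. Call a function $f$
\emph{equivariant} if $f\circ\gamma=\chi(\gamma)f$. We record two facts.
\begin{enumerate}
\item[(i)] The action of $\mathcal G$ on $S^3\subset\R^3\times\R$ by
$(\hat\gamma,\chi(\gamma))$ has no fixed point. Indeed, the three mirrors have no
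common line and $\chi$ is non-trivial.
\item[(ii)] If $\ell$ is affine on $\R^3$ and $\ell\circ F$ is equivariant, then
$\ell=0$. Indeed, $\hat\sigma_3$ forces $\ell$ to be linear with gradient normal
to the third mirror. Then $\hat\sigma_1$ forces this gradient to lie in the first
mirror, and these two mirrors are not perpendicular.
\end{enumerate}

\textbf{Step 2. The linear problem.} Let $\rho>0$ be a smooth invariant function
on $\Sigma^*$ which equals the $g_0$-distance to the vertex near each vertex. The
metric $g_1=\rho^{-2}g_0$ has asymptotically cylindrical ends. Let $H^k_\chi$ be
its Sobolev spaces of equivariant functions. With derivatives taken for $g_0$, set
\[
Lf=\rho^3\Delta(\Delta+2)(\rho f).
\]
We claim that $L:H^6_\chi\to H^2_\chi$ is an isomorphism.

For compactly supported $f$, Bochner's formula gives
\[
\mathcal B(f):=\int fLf\,d\mathrm{vol}_{g_1}
=2\int|\mathring\D^2(\rho f)|^2\,d\mathrm{vol}_{g_0},
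\]
where $\mathring\D^2$ is the trace-free Hessian. On an end, use the coordinates
$t=-\log\rho$ and $\vartheta\in\R/10\pi\mathbb Z$. As $t\to\infty$, the operator
$L$ tends to the constant-coefficient operator which multiplies
$e^{i(st+\nu\vartheta)}$ by
\[
\big((1-\nu)^2+s^2\big)\big((1+\nu)^2+s^2\big).
\]
An equivariant function is invariant under the rotation of order three about the
vertex, so only the frequencies $\nu\in\frac35\mathbb Z$ occur. These avoid
$\pm1$, and the multiplier is at least $c(1+s^2+\nu^2)^2$. Plancherel's theorem on
the ends and G{\aa}rding's inequality on the compact part give, for a fixed
compact set $K$,
\[
\|f\|_{H^2}^2\leq C\mathcal B(f)+C\|f\|_{L^2(K)}^2,\qquad f\in H^2_\chi .
\]

If $\mathcal B(f)=0$, then $\rho f$ has zero trace-free Hessian. So it equals
$\ell\circ F$ with $\ell$ affine, first locally and then on the connected set
$\Sigma^*$. By (ii), $f=0$. Rellich's theorem now shows that $\mathcal B$ is
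coercive on $H^2_\chi$. The Lax--Milgram lemma and uniform interior elliptic
estimates prove the claim.

\textbf{Step 3. The nonlinear problem.} For a small function $v$ on $\Sigma^*$,
let $\Phi_v=(F\cos v,\sin v)\in S^3$. Let
$\mathcal W(v)=\Delta H+|\mathring{\mathrm{II}}|^2H$ be the Willmore operator of
this graph, with $H$ now the scalar mean curvature. It preserves equivariance. It
vanishes on constants, since these give round spheres. Its linearisation at $0$ is
$\pm\frac12\Delta(\Delta+2)$.

The mean curvature is affine in $\D^2v$. Hence $\mathcal W(v)$ is a finite sum of
contractions
\[
c(v,\D v)\,\D^{j_1}v\cdots\D^{j_l}v,\qquad l\geq1,\quad j_i\geq1,\quad
\textstyle\sum_i(j_i-1)\leq3,
\]
with smooth coefficients which do not depend on the point.

The character $\chi$ is trivial on the stabilisers of the vertices. So there is a
smooth equivariant function $\varphi$ equal to $\pm1$ near each vertex. For
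$v=\delta\varphi+\rho f$ with $f\in H^6_\chi$ and $1\leq j\leq4$, the components of
$\rho^{j-1}\D^jv$ in $g_0$-orthonormal frames lie in $H^{6-j}\subset H^2$. Since
$H^2$ is an algebra, the map
\[
(\delta,f)\longmapsto\rho^3\,\mathcal W(\delta\varphi+\rho f)
\]
is smooth from a neighbourhood of $0$ in $\R\times H^6_\chi$ to $H^2_\chi$. Its
derivative in $f$ at $0$ is $\pm\frac12L$.

For small $\delta\neq0$, the implicit function theorem gives a small equivariant
solution of $\mathcal W(v)=0$. It is smooth on $\Sigma^*$ by elliptic regularity.
It satisfies $\D^2v\in L^2(g_0)$, and $v\to\pm\delta$, $\D v\to0$ at the vertices.

\textbf{Step 4. The branch points.} The metric induced by $\Phi=\Phi_v$ is
bi-Lipschitz to $g_0$. So $\Sigma^*$, with this metric, is conformally a sphere
with eight punctures. The area and the total curvature are finite, and the sheet
through each vertex has density $5$. Thus $\Phi$ is a branched Willmore sphere
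with eight branch points of order $\theta=5$.

Project from $(0,0,0,1)$. The rotation of order three about a vertex is induced by
an ambient rotation which fixes this point and preserves the unit normal. So, in a
suitable conformal coordinate, the scalar mean curvature is invariant under
$z\mapsto e^{2\pi i/3}z$. The term $\Re(B_0z^{-4})$ of Lemma \ref{exp} is invariant
only if $B_0=0$. Hence $r\leq3=\theta-2$, and all the hypotheses of
\cite[Theorem 4.11]{MR1} hold.

\textbf{Step 5. The quartic form.} The surface is not totally umbilic. Otherwise
it would lie in an invariant round sphere close to the equator, with equation
$x_4=\ell(x_1,x_2,x_3)$. By (ii) we would have $\ell=0$, whereas $v=\pm\delta$ at
the vertices.

Suppose that $\Q=0$. By \eqref{dual} and analyticity, the dual surface is a single
point of $S^3$. This point is determined by $\Phi$, so it is fixed by $\mathcal G$,
which contradicts (i).

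Thus $\Q$ is a non-zero meromorphic quartic form on $S^2$. By Theorem \ref{A}(1)
its poles are simple and lie among the eight vertices. As $\deg K_{S^2}^4=-8$,
every vertex is a pole. Finally, \eqref{defq} shows that $\Q$ vanishes for a
minimal surface of $\R^3$, so $\Phi$ is not conformally minimal in $\R^3$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BLM} Y. Bernard, P. Laurain, N. Marque, Energy estimates for the
tracefree curvature of Willmore surfaces and applications, \emph{Arch. Ration.
Mech. Anal.} 247 (2023); arXiv:2009.10180.
\bibitem{BR1} Y. Bernard, T. Rivi\`ere, Singularity removability at branch points
for Willmore surfaces, \emph{Pacific J. Math.} 265 (2013), 257--311.
\bibitem{BR2} Y. Bernard, T. Rivi\`ere, Energy quantization for Willmore surfaces
and applications, \emph{Ann. of Math.} 180 (2014), 87--136.
\bibitem{Bry} R. Bryant, A duality theorem for Willmore surfaces,
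\emph{J. Differential Geom.} 20 (1984), 23--53.
\bibitem{BPP} F. Burstall, F. Pedit, U. Pinkall, Schwarzian derivatives and flows
of surfaces, \emph{Contemp. Math.} 308 (2002), 39--61.
\bibitem{CL} J. Chen, Y. Li, Bubble tree of branched conformal mappings and
applications to the Willmore functional, \emph{Amer. J. Math.} 136 (2014).
\bibitem{Ej} N. Ejiri, Willmore surfaces with a duality in $S^N(1)$,
\emph{Proc. London Math. Soc.} 57 (1988), 383--416.
\bibitem{Fr} T. Friedrich, On surfaces in four-spaces, \emph{Ann. Global Anal.
Geom.} 2 (1984), 257--287.
\bibitem{KL} E. Kuwert, Y. Li, $W^{2,2}$-conformal immersions of a closed Riemann
surface into $\R^n$, \emph{Comm. Anal. Geom.} 20 (2012), 313--340.
\bibitem{KS} E. Kuwert, R. Sch\"atzle, The Willmore flow with small initial
energy, \emph{J. Differential Geom.} 57 (2001), 409--441.
\bibitem{LN} T. Lamm, H. T. Nguyen, Branched Willmore spheres, \emph{J. Reine
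Angew. Math.} 701 (2015), 169--194.
\bibitem{LMR} T. Lan, D. Martino, T. Rivi\`ere, The analysis of Willmore surfaces
and its generalizations in higher dimensions, arXiv:2511.01777.
\bibitem{LM} R. Lockhart, R. McOwen, Elliptic differential operators on noncompact
manifolds, \emph{Ann. Scuola Norm. Sup. Pisa} 12 (1985), 409--447.
\bibitem{MWW} X. Ma, C. Wang, P. Wang, Classification of Willmore two-spheres in
the 5-dimensional sphere, \emph{J. Differential Geom.} 106 (2017), 245--281.
\bibitem{Mar} D. Martino, Classification of branched Willmore spheres,
arXiv:2306.07965.
\bibitem{MR1} A. Michelat, T. Rivi\`ere, The classification of branched Willmore
spheres in the 3-sphere and the 4-sphere, arXiv:1706.01405.
\bibitem{MR2} A. Michelat, T. Rivi\`ere, Computer-assisted proof of the main
theorem of `The classification of branched Willmore spheres in the 3-sphere and
the 4-sphere', arXiv:1711.10441.
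\bibitem{MR3} A. Michelat, T. Rivi\`ere, Higher regularity of weak limits of
Willmore immersions I, arXiv:1904.04816.
\bibitem{Mon} S. Montiel, Willmore two-spheres in the four-sphere, \emph{Trans.
Amer. Math. Soc.} 352 (2000), 4469--4486.
\bibitem{MS} S. M\"uller, V. \v Sver\'ak, On surfaces of finite total curvature,
\emph{J. Differential Geom.} 42 (1995), 229--258.
\bibitem{PS} A. Pressley, G. Segal, \emph{Loop Groups}, Oxford University Press,
1986.
\bibitem{Riv} T. Rivi\`ere, Analysis aspects of Willmore surfaces, \emph{Invent.
Math.} 174 (2008), 1--45.
\end{thebibliography}
\end{document}
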